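\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cost{\operatorname{cost}}
\newcommand\Id{\mathrm{Id}}
\title{Signed Series with Optimal Discrepancy on Every Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the signed series problem, one colors a sequence of $n$ vectors in the Euclidean unit ball of $\R^d$ so that all partial sums are short. The framework of Bansal and Garg gives the bound $O(\sqrt{d\log n})$, and a recent theorem of OpenAI gives the optimal global bound $O(\sqrt d)$.

We show that one coloring can be optimal on all intervals at once. Every interval gets discrepancy $O\big((\sum_k\min\{1,\sigma_k^2\})^{1/2}\big)$, where the $\sigma_k$ are the singular values of the vectors in that interval. This bound involves neither $n$ nor $d$, is always $O(\sqrt d)$, and is tight for every list of singular values. The coloring can moreover be drawn from a distribution with sub-gaussian discrepancy for every row and subset. The proof is existential. Its main ingredient is a linear feedback rule that cannot move the current sum without also shortening it.
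\end{abstract}

\section{Introduction}

Let $v_1,\dots,v_n\in\R^d$ satisfy $|v_s|\le1$, where $|\cdot|$ is the Euclidean norm. For a coloring $\chi\in\{-1,1\}^n$ and an interval $I\subseteq[n]$, write
\[\chi(I)=\sum_{s\in I}\chi_sv_s,\]
and call $|\chi(I)|$ the discrepancy of $I$. The signed series problem asks for a coloring with small discrepancy on all prefixes or, equivalently up to a factor of two, on all intervals. Bounds for it carry over to the Steinitz problem \cite{Chob94}. B\'ar\'any and Grinberg \cite{BG81} proved an $O(d)$ bound, and Banaszczyk \cite{Bana12} an $O(\sqrt d+\sqrt{\log n})$ bound.

\paragraph{The Bansal--Garg framework:}
Bansal and Garg \cite{BG17} gave a rounding algorithm that respects adaptively chosen linear constraints. The discrepancy of a set is then governed by its \emph{corrupted} entries, which are those that the constraints failed to protect. If these entries have Frobenius norm $F$, the discrepancy is $O(\lambda(F+\lambda))$ except with probability $3e^{-\lambda^2/2}$. For a prefix one can arrange $F^2\le 2d$. A union bound requires $\lambda\approx\sqrt{\log n}$, which leads to their $O(\sqrt{d\log n})$ bound.

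\paragraph{Later progress:}
Dutta, Jha and Jiang \cite{DJJ26} obtained $O(\sqrt d+d^{1/4}\log^{7/4}n)$ by refining this approach. Kulkarni, Reis and Rothvoss \cite{KRR24} showed that all prefix sums can be made $O(1)$-sub-gaussian, and Aden-Ali \cite{Ade26} achieved this in linear time. Finally, OpenAI \cite{Ope26} removed the dependence on $n$ and proved the existence of a coloring with discrepancy $O(\sqrt d)$. That proof builds on the solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL26}.

The $O(\sqrt d)$ bound gives up one feature of the framework, namely that each set pays only for its own complexity. A long interval whose vectors lie in a plane is promised only $O(\sqrt d)$, although by itself it could be colored with discrepancy $O(1)$. The sub-gaussian results do adapt to the interval, but the union bound adds $\sqrt{\log n}$. We show that neither loss is necessary.

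\section{Our Results}

\subsection{A Local Bound}

For an interval $I$, let $M_I=\sum_{s\in I}v_sv_s^T$ have eigenvalues $\sigma_k^2$, and define the \emph{effective rank}
\[\rho(I)=\sum_k\min\{1,\sigma_k^2\}.\]
It is monotone under inclusion. It is at most the rank of the vectors in $I$, and at most $\sum_{s\in I}|v_s|^2$.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that for all $v_1,\dots,v_n\in\R^d$ with $|v_s|\le1$, there is a random coloring $\chi\in\{-1,1\}^n$ with the following properties.
\begin{enumerate}[i)]
\item With probability one, every interval $I$ satisfies
\[|\chi(I)|\le c\sqrt{\rho(I)}.\]
\item For every $a\in\R^n$, $b\in\R^d$, interval $I$ and $\lambda>0$,
\[\Pr\Big[\,|\langle a,\chi\rangle+\langle b,\chi(I)\rangle|>c\lambda(|a|+|b|)\Big]\le3e^{-\lambda^2}.\]
\end{enumerate}
\end{thm}

As $\rho(I)\le d$, part (i) contains the theorem of \cite{Ope26}. To our knowledge, the best previous bound in terms of $\rho(I)$ is $O(\sqrt{\rho(I)}+\sqrt{\log n})$, which follows by applying \cite{KRR24,Ade26} to the vectors $(v_s,e_s)/\sqrt2$. Part (ii) shows that the hard bounds in (i) are compatible with a tail bound for every row $j$ and subset $S$, in the spirit of \cite{BG17}: take $b=0$ and let $a$ be row $j$ restricted to $S$.

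\subsection{Consequences and Limitations}

\paragraph{Tightness:}
Let positive numbers $\sigma_1,\dots,\sigma_d$ be given, and let $m_k$ be the least odd integer with $m_k\ge\sigma_k^2$. Consider an interval $I$ consisting of $m_k$ copies of $\sigma_ke_k/\sqrt{m_k}$ for each $k$. Then $M_I$ has eigenvalues $\sigma_k^2$, and every coloring has $|\chi(I)|^2\ge\sum_k\sigma_k^2/m_k\ge\rho(I)/3$. So, up to a constant factor, no smaller function of the singular values can replace $\rho$.

\paragraph{Arbitrary sequences:}
In the rank form of the bound, the dimension and the normalization can both be made local.

\begin{cor}
Every finite or infinite sequence in a Hilbert space has a coloring such that each finite interval $I$ satisfies
\[|\chi(I)|\le4c\,\sqrt{\dim\operatorname{span}\{v_s:s\in I\}}\;\max_{s\in I}|v_s|.\]
\end{cor}
\begin{proof}
By compactness we may assume that the sequence is finite. Apply Theorem~\ref{thm:main}, after scaling, to each subsequence $\{v_s:2^{j-1}<|v_s|\le2^j\}$, and sum the resulting geometric series.
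\end{proof}

\paragraph{What is not proved:}
Unlike the result of \cite{BG17}, Theorem~\ref{thm:main} does not come with an efficient algorithm, and it does not accept adaptively chosen constraints. We also do not settle the conjectured $O(\sqrt d)$ bound for signed series in $\ell_\infty$, which is known for $d\ge\log^{1+o(1)}n$ \cite{AT26}.

\subsection{Filters that Dissipate}

We follow the overall plan of \cite{Ope26}. The coloring is written as $\chi=x-z$, where $x$ is a point of a convex body and $z$ is a small feedback term that pulls the current sum towards the origin. Each constraint defining the body has a cost, and the total cost must be bounded.

The feedback in \cite{Ope26} contracts the current sum along the incoming vector. This is an obstacle to local bounds. If the vectors turn slowly in a plane, the feedback rotates the sum inherited from the past while hardly shortening it. The same inherited sum may be rotated in arbitrarily many intervals, and constraining each rotation has a separate cost.

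To prevent this, in each node of a hierarchy of intervals we average the feedback with copies of itself that are switched off early. By strict convexity, motion then causes a loss of norm, as in the classical averaging of a contraction with the identity due to Krasnosel'ski\u{\i} and Mann. We take the switch-off time to be distributed as the time at which a Gaussian vector is displaced the most. The lost norm then pays for the constraint on the displacement.

A second difficulty is that each vector belongs to many levels of the hierarchy. We show that it needs to pay in full only at the levels where its remaining contribution is halved.

\subsection{Organisation of the Paper}

Section~\ref{sec:framework} sets up the costs and states the signing theorem that we use as a black box. Section~\ref{sec:filter} constructs the feedback, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. One cost estimate is deferred to Appendix A.

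\section{Framework}\label{sec:framework}

Throughout, $C$ denotes absolute constants that may change from line to line. We write $\gamma$ for the standard Gaussian measure and $g$ for a standard Gaussian vector. We use the following result.

\begin{thm}[{\cite[Proposition ``Signs with adaptive shifts'']{Ope26}}]\label{thm:shift}
Let $K\subset\R^n$ be nonempty, bounded, open, convex and symmetric about the origin. Suppose that every positive definite diagonal matrix $Q$ satisfies
\[\lambda_Q(K):=\inf_{0\ne\varphi\in H^1_0(K)}\frac{\int\langle Q\nabla\varphi,\nabla\varphi\rangle\,dx}{\int\varphi^2\,dx}\le10^{-4}\tr Q.\]
Then for any functions $\phi_s:\R^{s-1}\to[-\frac14,\frac14]$, there is $x\in K$ with $x_s-\phi_s(x_1,\dots,x_{s-1})\in\{-1,1\}$ for all $s\in[n]$.
\end{thm}

\paragraph{Costs:}
Fix $Q=\operatorname{diag}(w_1,\dots,w_n)$ with all $w_s>0$. For an open convex set $K\subseteq\R^n$, define
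\[\cost(K)=\inf_\varphi\frac{\int\langle Q\nabla\varphi,\nabla\varphi\rangle\,d\gamma}{\int\varphi^2\,d\gamma},\]
where $\varphi$ ranges over the nonzero bounded Lipschitz functions that vanish outside $K$. Enlarging $K$ does not increase its cost. The use of Ornstein--Uhlenbeck survival and Gaussian correlation in the next lemma comes from \cite{Ope26}.

\begin{lemma}\label{lem:cost}
Let $K,K'$ be nonempty open symmetric convex sets.
\begin{enumerate}[i)]
\item If $K$ is bounded, then $\lambda_Q(K)\le\cost(K)+\frac12\tr Q$.
\item $\cost(K\cap K')\le\cost(K)+\cost(K')$.
\item Let $A:\R^n\to\R^m$ be linear with norm at most $1$, and let $N$ be a seminorm on $\R^m$ with $\Pr[N(g)\le1]\ge\frac12$. Then
\[\cost\{x:N(Ax)<2\}\le2\,\E\,\langle AQA^T\nabla N(g),\nabla N(g)\rangle.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), multiply a test function $\varphi$ by the square root of the Gaussian density, and call the product $\tilde\varphi$. Then $\int\tilde\varphi^2dx=\int\varphi^2d\gamma$, and integration by parts gives
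\[\int(\partial_s\tilde\varphi)^2dx=\int\Big((\partial_s\varphi)^2+\big(\tfrac12-\tfrac14x_s^2\big)\varphi^2\Big)d\gamma.\]

Let $(X_\tau)$ be the stationary Ornstein--Uhlenbeck process with independent coordinates, where coordinate $s$ has covariance $e^{-w_s|\tau-\tau'|}$. For an open convex $K$, let $p_K(T)$ be the probability that it stays in $K$ during $[0,T]$. The killed process has a self-adjoint semigroup $e^{-T\mathcal L}$ on $L^2(K,\gamma)$, and the bottom of the spectrum of $\mathcal L$ is $\cost(K)$. So $p_K(T)=\langle1,e^{-T\mathcal L}1\rangle\le e^{-T\cost(K)}$. If a test function with $|\varphi|\le1$ has Rayleigh quotient $r$, then Jensen's inequality gives $p_K(T)\ge\langle\varphi,e^{-T\mathcal L}\varphi\rangle\ge e^{-Tr}\int\varphi^2d\gamma$. Hence
\[\cost(K)=\lim_{T\to\infty}-\tfrac1T\log p_K(T).\]
Part (ii) now follows from the Gaussian correlation inequality \cite{Roy14}, applied to the path $(X_\tau)$.

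For (iii), let $K_\zeta=\{x:N(Ax+\zeta)<2\}$ and $\varphi=\min\{1,(2-N)_+\}$. Anderson's inequality \cite{And55} gives $p_{K_\zeta}(T)\le p_{K_0}(T)$. So for every $\zeta\in\R^m$,
\[\cost(K_0)\int\varphi(Ax+\zeta)^2\,d\gamma(x)\le\int\big|Q^{1/2}\nabla_x\,\varphi(Ax+\zeta)\big|^2\,d\gamma(x).\]
Average over $\zeta\sim\mathcal N(0,\Id-AA^T)$. This makes $Ax+\zeta$ standard Gaussian, and $\E\,\varphi(g)^2\ge\frac12$.
\end{proof}

The next lemma is a variant of the filtered path estimate of \cite{Ope26}. It allows inputs to arrive in blocks, and it has an extra factor $|b_s|$, which will let us sum over levels.

\begin{lemma}\label{lem:path}
Let $H_0,\dots,H_m$ be Euclidean spaces of dimension at most $D$, where $D\ge1$, and let $S_1,\dots,S_m\subseteq[n]$ be disjoint. Suppose that linear maps $G_k:H_{k-1}\to H_k$ and vectors $b_s\in H_k$, $s\in S_k$, satisfy $G_kG_k^T+\sum_{s\in S_k}b_sb_s^T\preceq\Id$. Put $q_0=0$ and $q_k=G_kq_{k-1}+\sum_{s\in S_k}x_sb_s$. Then
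\[\cost\Big\{x:\max_k|q_k|<C\sqrt D\Big\}\le C\sum_sw_s|b_s|.\]
\end{lemma}

\section{Filters that Dissipate}\label{sec:filter}

Let $0<\eta\le\frac1{16}$ and put $u_s=\sqrt\eta\,v_s$. We choose $\eta$ only at the end, and the constants $C$ do not depend on it.

\paragraph{The tree:}
The nodes of level $0$ are the singletons. For $i\ge1$, scan the nodes of level $i-1$ from left to right and merge them greedily into maximal intervals of effective rank at most $2^i$. These intervals are the nodes of level $i$. Stop at the first $i\ge1$ with $2^i\ge d$, when the only node is the root $[n]$. By construction, for $i\ge1$ the union of two consecutive nodes of level $i$ has effective rank greater than $2^i$.

\paragraph{Rules:}
We give every node $J$ a \emph{rule}. This is a linear map taking a start state $Y\in\R^d$ and an input $x\in\R^J$ to a feedback $z\in\R^J$, where $z_t$ depends only on $Y$ and on the $x_s$ with $s<t$. Put $\xi=x-z$. The state after $t\in J$ is $Y+\sum_{s\in J,\,s\le t}\xi_su_s$. We write the end state as $\Pi_JY+R_Jx$, and put
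\[\delta_J(Y)=|Y|^2-|\Pi_JY|^2.\]

The rule of a singleton $\{s\}$ is $z_s=\langle u_s,Y\rangle$. Now let $J$ have level $i\ge1$ and children $J_1,\dots,J_m$. The \emph{plain} rule runs the rules of the children in turn, starting each from the end state of the previous one. On zero input, its state after $k$ children is $P_kY$, where $P_k=\Pi_{J_k}\cdots\Pi_{J_1}$ and $P_0=\Id$. Let $z^{(k)}(Y)$ be the feedback that agrees with the plain rule for $(Y,0)$ on the first $k$ children and is zero afterwards. Define the seminorm
\[N_J(Y)=\max_{0\le k\le m}|P_kY-Y|,\]
and let $\pi_k$ be the probability that $k$ is the least maximizer when $Y=g$. Put $\alpha_i=2^{-i/2}/5$ and
\[\nu_k=(1-\alpha_i)\mathbf 1_{k=m}+\tfrac{\alpha_i}2\mathbf 1_{k=0}+\tfrac{\alpha_i}2\pi_k.\]
The rule of $J$ is
\begin{equation}\label{eq:rule}
z(Y,x)=z^{\rm plain}(0,x)+\sum_{k=0}^m\nu_k\,z^{(k)}(Y).
\end{equation}
In particular, $\Pi_J=\sum_k\nu_kP_k$.

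Let $E_J$ be the span of the eigenvectors of $M_J$ with eigenvalue greater than $1$. When $J$ is fixed, we split vectors as $Y=Y'+Y''$ with $Y'\in E_J$ and $Y''\in E_J^\perp$. Note that $\rho(J)=\dim E_J+\sum_{s\in J}|v_s''|^2$.

\begin{lemma}\label{lem:node}
Let $J$ be a node of level $i$.
\begin{enumerate}[i)]
\item For the rule of $J$, and also for the plain rule, every $t\in J$ satisfies
\[\Big|Y+\sum_{s\le t}\xi_su_s\Big|^2+\sum_{s\le t}z_s^2\le|Y|^2+2\sum_{s\le t}x_s^2,\]
where the sums are over $s\in J$. Consequently $\Pi_J\Pi_J^T+\frac12R_JR_J^T\preceq\Id$, and $|\xi|\le3|x|$ when $Y=0$.
\item If $i\ge1$, then $\E\,N_J(g)^2\le4\rho(J)$, and $N_J(Y)\le|Y|/2$ for $Y\in E_J^\perp$.
\item If $i\ge1$, then $\sum_k\pi_k|P_kY-Y|^2\le(4/\alpha_i)\,\delta_J(Y)$ for every $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction, with $2$ replaced by $\kappa_i=\prod_{j=1}^i(1-\alpha_j)^{-1}\le2$. For a singleton,
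\[|Y+\xi_su_s|^2+z_s^2\le|Y|^2+2\xi_sz_s+\xi_s^2+z_s^2=|Y|^2+x_s^2.\]
By concatenation, the plain rule satisfies the inequality with $\kappa_{i-1}$, and each $z^{(k)}$ satisfies it with zero input. The state and feedback of \eqref{eq:rule} are a convex combination of those of $z^{(k)}(Y)$ for $k<m$, with weights $\nu_k$, and those of the plain rule on $(Y,x/\nu_m)$, with weight $\nu_m$. Convexity gives the inequality with constant $\kappa_{i-1}/\nu_m\le\kappa_i$.

For (ii), let $z=z^{(k)}(Y)$ and $\Delta=P_kY-Y=-\sum_sz_su_s$. By (i),
\[|\Delta|^2+|z|^2\le-2\langle Y,\Delta\rangle\le2|Y'|\,|\Delta|+2\sqrt{\eta\langle Y'',M_JY''\rangle}\;|z|.\]
Cauchy--Schwarz gives $N_J(Y)^2\le4\big(|Y'|^2+\eta\langle Y'',M_JY''\rangle\big)$, which implies both claims.

For (iii), the $P_k$ are contractions, so
\[\delta_J(Y)\ge\sum_k\nu_k|P_kY-\Pi_JY|^2\ge\frac{\alpha_i}2\sum_k\pi_k\big(|Y-\Pi_JY|^2+|P_kY-\Pi_JY|^2\big)\ge\frac{\alpha_i}4\sum_k\pi_k|P_kY-Y|^2.\qedhere\]
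\end{proof}

\paragraph{The global filter:}
From now on, $z=Zx$ is the feedback of the root with start state $0$ and input $x\in\R^n$, and $\xi=x-Zx$. The matrix $Z$ is strictly lower triangular. We write $x_J$ for the restriction of $x$ to $J$.

On each node $J$, this feedback coincides with the rule of $J$ for some start state $Y_J=Y_J(x)$. The root has $Y_J=0$. Given $Y_J$, define
\[y_0=0,\qquad y_k=\Pi_{J_k}y_{k-1}+R_{J_k}x_{J_k},\qquad a_k=\sum_{l\ge k}\nu_l.\]
By \eqref{eq:rule} and linearity, the children have start states $Y_{J_k}=y_{k-1}+a_kP_{k-1}Y_J$, and
\begin{equation}\label{eq:split}
\Big|\sum_{s\in J_1\cup\dots\cup J_k}\xi_su_s\Big|=\Big|y_k+\sum_l\nu_l\big(P_{\min\{k,l\}}-\Id\big)Y_J\Big|\le|y_k|+N_J(Y_J).
\end{equation}

\begin{lemma}\label{lem:global}
The following hold for all $x\in\R^n$ and $s\in[n]$.
\begin{enumerate}[i)]
\item Every node satisfies $|Y_J(x)|^2\le2\sum_{t<\min J}x_t^2$.
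\item As $J$ increases through the nodes containing $s$, the norm $|R_Je_s|$ is nonincreasing and at most $\sqrt\eta$.
\item Summing over the nodes of any one level, $\sum_J\delta_J(Y_J(e_s))\le\eta$. In particular, $|Ze_s|^2\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $Y_{J_k}$ is the state of the plain rule after $k-1$ children when started from $a_kY_J$. So (i) follows from Lemma~\ref{lem:node}(i) by induction from the root. For (ii), $R_{\{s\}}e_s=u_s$, and $R_Je_s=\Pi_{J_m}\cdots\Pi_{J_{k+1}}R_{J_k}e_s$ when $s\in J_k$.

For (iii), fix a level $i$ and let $x=e_s$. For a node $J$ of level at least $i$, let $\Sigma_J$ be the part of the sum that comes from nodes inside $J$. We claim that
\[\Sigma_J\le|Y_J|^2+\eta\mathbf 1_{s\in J}-|\Pi_JY_J+R_Jx_J|^2.\]
Note that $Y_J=0$ whenever $s\in J$. At level $i$, the claim is an equality if $s\notin J$ and follows from (ii) otherwise. Suppose that it holds for the children of $J$. If $s\in J$, each child starts at the end state of the previous one, and the bounds telescope. If $s\notin J$, then $Y_{J_k}=a_kP_{k-1}Y_J$. As $a_k^2\le a_k$,
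\[\Sigma_J\le\sum_ka_k\big(|P_{k-1}Y_J|^2-|P_kY_J|^2\big)=|Y_J|^2-\sum_l\nu_l|P_lY_J|^2\le|Y_J|^2-|\Pi_JY_J|^2.\]
This proves the claim, which at the root is the first assertion. The second is the case $i=0$, because $z_t^2\le\delta_{\{t\}}(Y_{\{t\}})$ by Lemma~\ref{lem:node}(i).
\end{proof}

\section{Signed Series Problem}\label{sec:proof}

The main step is to show that all nodes can be constrained at a bounded total cost.

\begin{lemma}\label{lem:tree}
There is an absolute constant $C_0$ with the following property. Let $K_1$ be the set of $x\in\R^n$ such that, for every node $J$ of level $i\ge1$ and every $k$, the left side of \eqref{eq:split} is less than $C_02^{i/2}$. Then $\cost(K_1)\le C\tr Q$ for every $Q$.
\end{lemma}
\begin{proof}
Fix a node $J$ of level $i$, and let $w(J)=\sum_{s\in J}w_s$. We impose four constraints, each bounding some quantity by $C2^{i/2}$. Their costs add by Lemma~\ref{lem:cost}(ii).

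\medskip\noindent\emph{The inherited state.}
Apply Lemma~\ref{lem:cost}(iii) with $Ax=Y_J(x)/\sqrt2$ and $N=N_J/\sqrt{8\cdot2^i}$. The hypotheses hold by Lemma~\ref{lem:global}(i), Lemma~\ref{lem:node}(ii) and Markov's inequality. Wherever $N_J$ is differentiable, its gradient is $(P_k-\Id)^Te$, where $k$ is the least maximizer and $|e|\le1$. So the constraint $N_J(Y_J)<8\cdot2^{i/2}$ has cost at most
\[C2^{-i}\sum_sw_s\sum_k\pi_k\big|(P_k-\Id)Y_J(e_s)\big|^2\le C2^{-i/2}\sum_sw_s\,\delta_J(Y_J(e_s)),\]
where we used Lemma~\ref{lem:node}(iii). By Lemma~\ref{lem:global}(iii), these costs add up to at most $C2^{-i/2}\tr Q$ over level $i$.

\medskip\noindent\emph{The directions outside $E_J$.}
For $\zeta\in\R^J$, let $T(\zeta)=\max_t|\sum_{s\in J,\,s\le t}\zeta_su_s''|$. This seminorm is $1$-Lipschitz, since $\sum_{s\in J}u_s''(u_s'')^T\preceq\Id$. Doob's inequality gives $\E\,T(g)^2\le4\cdot2^i$. Let $Ax=\frac13\big(x_J-z^{\rm plain}(0,x_J)\big)$. This map has norm at most $1$, depends only on $x_J$, and satisfies $\max_k|y_k''|\le3T(Ax)$. By Lemma~\ref{lem:cost}(iii), we can impose $\max_k|y_k''|<C2^{i/2}$ at cost at most $2^{-i}w(J)$.

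\medskip\noindent\emph{The surviving elements.}
Say that $s\in J_k$ \emph{survives} in $J$ if $|R_Je_s|\ge\frac12|R_{J_k}e_s|$. Write $y_k=\bar y_k+\hat y_k$, where $\bar y_k$ is the contribution of the surviving inputs. Let $\mu_k$ be the sum of $|R_{J_k}e_s|^2$ over the survivors in $J_k$. Splitting $R_J$ into its components in $E_J$ and $E_J^\perp$ and using Lemma~\ref{lem:node}(i),
\[\sum_k\mu_k\le4\|R_J\|_F^2\le4\Big(2\dim E_J+9\sum_{s\in J}|u_s''|^2\Big)\le8\cdot2^i.\]
For Gaussian $x$, the sequence $|\bar y_k|^2+\sum_{l>k}\mu_l$ is a nonnegative supermartingale. Hence $\max_k|\bar y_k|\le4\cdot2^{i/2}$ with probability at least $\frac12$. This maximum is a $\sqrt2$-Lipschitz seminorm of $x_J$. By Lemma~\ref{lem:cost}(iii), we can impose $\max_k|\bar y_k|<8\cdot2^{i/2}$ at cost at most $2^{-i}w(J)$.

\medskip\noindent\emph{The remaining elements.}
Let $H_k$ be the orthogonal complement of $P_kE_J^\perp$, and let $O_k$ be the orthogonal projection onto $H_k$. By Lemma~\ref{lem:node}(ii), $P_k$ is injective on $E_J^\perp$, so $\dim H_k=\dim E_J\le2^i$. Since $\Pi_{J_k}$ maps $P_{k-1}E_J^\perp$ to $P_kE_J^\perp$, we have $O_k\Pi_{J_k}=O_k\Pi_{J_k}O_{k-1}$.

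Thus $q_k=O_k\hat y_k/\sqrt2$ satisfies the recursion of Lemma~\ref{lem:path}, where $G_k$ is the restriction of $O_k\Pi_{J_k}$ to $H_{k-1}$, the set $S_k$ consists of the non-survivors in $J_k$, and $b_s=O_kR_{J_k}e_s/\sqrt2$. The hypothesis of that lemma holds by Lemma~\ref{lem:node}(i). So we can impose $\max_k|O_k\hat y_k|<C2^{i/2}$ at cost at most
\[C\sum_k\sum_{s\in S_k}w_s|R_{J_k}e_s|.\]
For a fixed $s$, the norm in this sum is at most $1$, never increases along the tree, and is at least halved each time $s$ is charged. These costs therefore add up to at most $C\tr Q$ over the whole tree.

\medskip
The first three costs decay geometrically with the level, so the total cost is at most $C\tr Q$. It remains to check that the constraints bound $|y_k|$. Write $y_k=O_ky_k+P_kY$ with $Y\in E_J^\perp$. Lemma~\ref{lem:node}(ii) gives $|(P_kY)''|\ge|Y|/2$, and so $|Y|\le2|y_k''|+2|O_ky_k|$. Therefore
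\[|y_k|\le2|y_k''|+3|O_ky_k|\le2|y_k''|+3|\bar y_k|+3|O_k\hat y_k|\le C2^{i/2},\]
and \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first add constraints for the feedback and for intervals of small effective rank. Call $\sum_{s\in I}|v_s|^2$ the \emph{mass} of $I$. For an integer $j\ge0$, delete the elements with $|v_s|^2>2^{-j}$, and split each remaining run greedily into maximal intervals of mass at most $2^{-j}$. Call these the \emph{$j$-blocks}. An interval of mass at most $2^{-j}$ is covered by at most two $j$-blocks, and the $0$-blocks partition $[n]$. We use only $j=0$ and the finitely many $j$ for which some $s$ has $0<|v_s|^2\le2^{-j}$.

Let $K$ consist of the $x\in K_1$ that satisfy
\begin{align}
|x_s|&<2&&\text{for all }s,\label{c:box}\\
|z_B|&<4\sqrt\eta&&\text{for every $0$-block }B,\label{c:feedback}\\
\max_t\Big|\sum_{s\in B,\,s\le t}x_sv_s\Big|&<6\cdot2^{-j/2}&&\text{for every $j$-block }B.\label{c:small}
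\end{align}
This set is bounded, open, convex and symmetric, and does not depend on $Q$. We bound the new costs by Lemma~\ref{lem:cost}(iii).

The constraints \eqref{c:box} cost at most $2\tr Q$. For Gaussian $x$, Lemma~\ref{lem:global}(i) gives $\E\,z_t^2\le2\eta|v_t|^2$, so $\E|z_B|^2\le2\eta$. The constraints \eqref{c:feedback} thus cost at most $\frac1{2\eta}\sum_sw_s|Ze_s|^2\le\tr Q$ in total. By Doob's inequality, the constraint \eqref{c:small} for one block costs at most $2^j\sum_{s\in B}w_s|v_s|^2$. An element lies in a $j$-block only if $2^j|v_s|^2\le1$, so these costs add up to at most $2\tr Q$. Together with Lemma~\ref{lem:tree}, this gives $\cost(K)\le C\tr Q$.

\medskip\noindent\emph{Finding colorings.}
Let $\mu$ be any finitely supported probability measure on the unit sphere of $\R^n$, and let
\[L=\Big\{x:\int e^{\langle a,x\rangle^2/4}\,d\mu(a)\le3\Big\}.\]
This symmetric convex set contains the ball of radius $2$, and $\gamma(L)\ge1-\sqrt2/3>\frac12$. Applying Lemma~\ref{lem:cost}(iii) to its gauge shows that the interior $L'$ of $2L$ has cost at most $\tr Q$. So $\lambda_Q(K\cap L')\le C_1\tr Q$ for every $Q$, where $C_1\ge1$ is an absolute constant.

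Set $\theta=100\sqrt{C_1}$ and $\eta=(16\theta)^{-2}$. The body $\theta(K\cap L')$ satisfies the hypothesis of Theorem~\ref{thm:shift}. Take $\phi_s$ to be $(Zx)_s$ clipped to $[-\frac14,\frac14]$. By \eqref{c:feedback}, no clipping occurs in $\theta K$. We obtain $x\in\theta(K\cap L')$ such that $\chi=x-Zx$ is a coloring.

\medskip\noindent\emph{Proof of (i).}
Let $\mathcal X$ be the finite set of $x\in\theta K$ for which $\chi=x-Zx$ is a coloring. Fix $x\in\mathcal X$ and an interval $I$.

Suppose that $\rho(I)\ge1$, and take the least $i\ge1$ with $\rho(I)\le2^i$. The interval $I$ cannot contain two consecutive nodes of level $i$, so it meets at most three of them. An initial segment of a node consists of its first few children and an initial segment of the next child. So, by the definition of $K_1$, an initial segment of a node of level $i$ has discrepancy at most $\theta\eta^{-1/2}C_0\sum_{l=1}^i2^{l/2}$. Taking differences gives $|\chi(I)|=O(2^{i/2})=O(\sqrt{\rho(I)})$.

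Suppose now that $0<\rho(I)<1$, the case $\rho(I)=0$ being trivial. Then $\rho(I)$ equals the mass of $I$. Choose $j$ with $2^{-j-1}<\rho(I)\le2^{-j}$. By \eqref{c:small}, \eqref{c:feedback} and Cauchy--Schwarz,
\[|\chi(I)|\le\Big|\sum_{s\in I}x_sv_s\Big|+|z_I|\sqrt{\rho(I)}\le24\,\theta\,2^{-j/2}+\tfrac12\sqrt{\rho(I)}=O(\sqrt{\rho(I)}).\]

\medskip\noindent\emph{Proof of (ii).}
We use the minimax argument of \cite{DGLN19}. For every $\mu$ we have found $x\in\mathcal X\cap2\theta L$. By the minimax theorem and compactness, there is a distribution on $\mathcal X$ with
\[\E\exp\big(\langle a,x\rangle^2/(16\theta^2)\big)\le3\qquad\text{for every unit vector }a.\]
By Lemma~\ref{lem:node}(i) at the root, the linear maps $x\mapsto\chi$ and $x\mapsto\chi(I)$ have norms at most $3$ and $2\sqrt{2/\eta}$, respectively. So $\langle a,\chi\rangle+\langle b,\chi(I)\rangle$ is a linear function of $x$ of norm $O(|a|+|b|)$, and Markov's inequality gives (ii).
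\end{proof}

\section*{Appendix A: Proof of Lemma \ref{lem:path}}

As in \cite{Ope26}, we split the state into dyadic spectral bands and group the steps using an additive budget for each band.

Write $q_k=A_kx$ and $Q_k=A_kQA_k^T$, so that $q_k$ lies in the range of $Q_k$. Fix a smooth function $f:[0,\infty)\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $[\frac12,4]$. For $r\in2^{\mathbb Z}$, let $F_{k,r}=f(Q_k/r)$. Each eigenvalue of $Q_k$ contributes to at most four of these matrices. Hence
\begin{equation}\label{eq:bands}
|q_k|^2\le\sum_rq_k^TF_{k,r}q_k\qquad\text{and}\qquad\sum_{r:\,F_{k,r}\ne0}(1+\tr F_{k,r})\le8D.
\end{equation}
Put $\beta_{s,r}=\min\{1,w_s|b_s|^2/r\}$ if $r<2w_s$, and $\beta_{s,r}=0$ otherwise. We will show that for each $r$,
\begin{equation}\label{eq:oneband}
\cost\big\{x:\ q_k^TF_{k,r}q_k<C(1+\tr F_{k,r})\text{ for all }k\big\}\le Cr\Big(1+\sum_s\beta_{s,r}\Big).
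\end{equation}
This implies the lemma. Indeed, only finitely many $r$ have some $F_{k,r}\ne0$, and all of them are at most $2\sum_sw_s|b_s|^2$. Also $\sum_rr\beta_{s,r}\le\sum_{r<2w_s}\sqrt{rw_s}\,|b_s|\le Cw_s|b_s|$. So the costs in \eqref{eq:oneband} add up to at most $C\sum_sw_s|b_s|$, and by \eqref{eq:bands} the constraints force $|q_k|^2<CD$.

To prove \eqref{eq:oneband}, rescale $Q$ so that $r=1$, and drop $r$ from the notation.

\paragraph{Completing the process:}
Let $x$ be standard Gaussian, let $\tilde q_0$ be an independent standard Gaussian in $H_0$, and put
\[\tilde q_k=G_k\tilde q_{k-1}+\sum_{s\in S_k}x_sb_s+\zeta_k.\]
Here the $\zeta_k$ are independent centered Gaussians with covariance $\Id-G_kG_k^T-\sum_{s\in S_k}b_sb_s^T$. Each $\tilde q_k$ is standard Gaussian, and $\E[\tilde q_k\mid x]=q_k$. Define $\Phi_k=\tilde q_k^TF_k\tilde q_k-\tr F_k$.

Fix $j<k$. Let $G=G_k\cdots G_{j+1}$, and for $s\in S_l$ with $j<l\le k$ let $c_s=G_k\cdots G_{l+1}b_s$. With sums ranging over these $s$, we have
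\[GG^T+\sum_sc_sc_s^T\preceq\Id,\qquad Q_k=GQ_jG^T+\sum_sw_sc_sc_s^T,\]
and
\begin{equation}\label{eq:var}
\tfrac12\,\E(\Phi_k-\Phi_j)^2=\tr F_j^2+\tr F_k^2-2\tr(F_kGF_jG^T).
\end{equation}

\paragraph{An additive bound on the variance:}
Let $h$ vanish on $[0,\frac12]$ and satisfy $h''=|f''|$. Then $h$ and $f+h$ are convex, and $0\le h(t)\le Ct$. Put $\psi(t)=h(t)/(1+t)$.

Let $e$ be a unit eigenvector of $Q_k$ with eigenvalue $\mu$. For functions $\varphi$ with $\varphi(0)=0$, the quantity
\[[\varphi]=e^TG\varphi(Q_j)G^Te+\sum_s\varphi(w_s)\langle e,c_s\rangle^2\]
is the integral of $\varphi$ against a probability measure on $[0,\infty)$ with mean $\mu$, where any missing mass is placed at $0$. Jensen's inequality gives $f(\mu)-[f]\le[h]-h(\mu)$, and the right side is nonnegative. Since $0\le f(\mu)\le5/(1+\mu)$,
\[f(\mu)^2-f(\mu)[f]\le\frac{5\,[h]}{1+\mu}-5\psi(\mu).\]
We sum this over an orthonormal eigenbasis of $Q_k$. From $G(\Id+Q_j)G^T\preceq\Id+Q_k$ and $w_sc_sc_s^T\preceq Q_k$ we get
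\[G^T(\Id+Q_k)^{-1}G\preceq(\Id+Q_j)^{-1},\qquad c_s^T(\Id+Q_k)^{-1}c_s\le\min\{|b_s|^2,1/w_s\}.\]
Both $h(w_s)\min\{|b_s|^2,1/w_s\}$ and $f(w_s)|b_s|^2$ are at most $C\beta_s$. It follows that, for an absolute constant $C_2$,
\[\tr F_k^2-\tr(F_kGF_jG^T)\le5\tr\psi(Q_j)-5\tr\psi(Q_k)+C_2\sum_s\beta_s.\]
Define
\[\omega_k=2C_2\sum_{s\in S_1\cup\dots\cup S_k}\beta_s-\tr F_k^2-10\tr\psi(Q_k).\]
Then \eqref{eq:var} gives $\E(\Phi_k-\Phi_j)^2\le2(\omega_k-\omega_j)$ for all $j<k$. In particular $\omega_k$ is nondecreasing. Moreover $\omega_0=0$ and $\omega_m\le2C_2\sum_s\beta_s$, where the sum is now over all $s$.

\paragraph{Grouping the steps:}
Group the indices $k$ by the value of $\lfloor\omega_k\rfloor$. There are at most $1+2C_2\sum_s\beta_s$ groups. Fix one of them.

As $\Phi_k-\Phi_j$ is a centered Gaussian quadratic form, its fourth moment is at most $C(\omega_k-\omega_j)^2$. Chain through the dyadic subintervals of the unit interval containing the $\omega_k$. At depth $l$ there are at most $2^l$ increments, each with fourth moment $O(4^{-l})$. So within the group,
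\[\E\max_{j,k}|\Phi_k-\Phi_j|\le C\sum_{l\ge0}2^{-l/4}\le C.\]
Choose $j$ in the group with $\tr F_j$ least. Since $\tilde q_k^TF_k\tilde q_k\le\tr F_k+\tilde q_j^TF_j\tilde q_j+|\Phi_k-\Phi_j|$, Jensen's inequality gives
\[\E\max_k\frac{q_k^TF_kq_k}{1+\tr F_k}\le\E\max_k\frac{\tilde q_k^TF_k\tilde q_k}{1+\tr F_k}\le C_3,\]
where the maxima are over the group and $C_3\ge1$ is absolute.

Apply Lemma~\ref{lem:cost}(iii) with $A=\Id$ to the seminorm
\[N(x)=\max_k\frac{|F_k^{1/2}A_kx|}{\sqrt{2C_3(1+\tr F_k)}}.\]
Its gradient satisfies $\langle Q\nabla N,\nabla N\rangle\le\max_k\|F_k^{1/2}Q_kF_k^{1/2}\|\le4$. Each group therefore costs at most $8$, which proves \eqref{eq:oneband}.\hfill$\square$

\end{document}
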